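# The hard congestion limit of the one-dimensional Euler equations for large data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that entropy solutions of the one-dimensional Euler equations with a hard-sphere pressure converge, along a subsequence and globally in time, to weak solutions of the free-congested Euler equations. The data may be large and discontinuous, and may contain vacuum and any number of congested zones. All pressure exponents greater than one are allowed, with or without a background pressure. As a consequence, the free-congested system has global weak solutions for large data.

## 1. Introduction

Fix $\gamma,\tilde\gamma>1$ and $\kappa\ge0$, and consider

$$\partial_t\rho+\partial_x(\rho u)=0,\qquad \partial_t(\rho u)+\partial_x\big(\rho u^2+p_\varepsilon(\rho)\big)=0, \tag{1}$$

where

$$p_\varepsilon=P+\pi_\varepsilon,\qquad P(\rho)=\kappa\rho^{\tilde\gamma},\qquad \pi_\varepsilon(\rho)=\varepsilon\Big(\frac{\rho}{1-\rho}\Big)^{\gamma}.$$

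The formal limit as $\varepsilon\to0$ is the free-congested system

$$\partial_t\rho+\partial_x(\rho u)=0,\quad \partial_t(\rho u)+\partial_x(\rho u^2+P(\rho)+\pi)=0,\quad 0\le\rho\le1,\quad \pi\ge0,\quad (1-\rho)\pi=0. \tag{2}$$

### Previous results

To my knowledge, the two strongest results on this inviscid limit are the following.

- Bianchini and Perrin [BP] proved convergence for $\kappa>0$ and $\tilde\gamma\in(1,3)$. They treat $C^1$ solutions with well-prepared data without vacuum, on a time interval before shocks form.
- Ancona, Bianchini and Perrin [ABP] proved convergence for all times when $\kappa>0$. Their data are small BV perturbations of a single free/congested front, with velocity variation $O(\varepsilon^{1/(2\gamma)})$ in the congested phase. They announce an extension to several fronts.

Riemann problems are studied in [DHN] and the viscous limit in [PZ]. For $\kappa=0$, weak solutions of (2) have been constructed from sticky blocks or particles [Be, Pe]. For $\kappa>0$, I know of no global large-data existence theorem for (2).

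### New results

Let $0<T\le\infty$, $\Omega=(0,T)\times\mathbb R$ and $m=\rho u$. An *entropy solution* of (1) is a weak solution of the Cauchy problem, with $u$ bounded and $\operatorname{ess\,sup}\rho<1$, that satisfies the entropy inequalities in $\mathcal D'(\Omega)$ for convex weak entropies (those vanishing at vacuum). We only need these inequalities for the energy and for the convex entropies in the proof of Lemma 2.

Let $(\rho_\varepsilon,u_\varepsilon)$, $\varepsilon\to0$, be a sequence of entropy solutions. We assume:

**(H1)** $|u_\varepsilon|\le M$ and $\varepsilon\big(\rho_\varepsilon/(1-\rho_\varepsilon)\big)^{\gamma-1}\le M$, with $M$ independent of $\varepsilon$.

**(H2)** The initial data converge weakly-* in $L^\infty$ to $(\rho^0,m^0)$, and $\int_{\mathbb R}(1-\rho^0)\,dx=\infty$.

Assumption (H1) says that the Riemann invariants are uniformly bounded. It is the bound $\rho_\varepsilon\le1-c\,\varepsilon^{1/(\gamma-1)}$ of [BP], together with a bound on the velocity.

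Fix a smooth even probability density $\chi$, positive exactly on $(-1,1)$. Write $\chi_h=h^{-1}\chi(\cdot/h)$ and $f_h=f*_x\chi_h$.

**Theorem.** *Let $\gamma,\tilde\gamma>1$ and $\kappa\ge0$, and assume (H1) and (H2). There are a subsequence, functions $0\le\rho\le1$ and $|u|\le M$, and a Radon measure $\pi\ge0$ on $[0,T)\times\mathbb R$ with the following properties.*

**(a)** *$\rho_\varepsilon\rightharpoonup\rho$ weakly-\* in $L^\infty$, $\pi_\varepsilon(\rho_\varepsilon)\rightharpoonup\pi$ as measures, and $\rho_\varepsilon|u_\varepsilon-u|^2\to0$ in $L^1_{loc}$. If $\kappa>0$, then $(\rho_\varepsilon,m_\varepsilon)\to(\rho,\rho u)$ in $L^q_{loc}$ for every $q<\infty$.*

**(b)** *The two conservation laws in (2) hold weakly, with initial data $(\rho^0,m^0)$.*

**(c)** *The functions $\rho_h$ are Lipschitz, and for every compact $K\subset[0,T)\times\mathbb R$,*
$$\lim_{h\to0}\int_K(1-\rho_h)\,d\pi=0 .$$

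**(d)** *With $E=\rho u^2/2+P(\rho)/(\tilde\gamma-1)$,*
$$\partial_tE+\partial_x\big(u(E+P)+\hat u\,\pi\big)\le0\quad\text{in }\mathcal D'(\Omega),$$
*where $|\hat u|\le M$, and $\hat u=u$ almost everywhere for the absolutely continuous part of $\pi$.*

Property (c) is the exclusion relation for a pressure that is only a measure. It implies that the absolutely continuous part of $\pi$ vanishes a.e. on $\{\rho<1\}$, and that $(1-\rho)\pi=0$ on every open set where $\rho$ is continuous.

**Corollary.** *Let $\kappa\ge0$, $\tilde\gamma>1$, $u^0\in L^\infty$ and $0\le\rho^0\le1$ with $\int(1-\rho^0)\,dx=\infty$. Then (2) has a global weak solution with data $(\rho^0,\rho^0u^0)$ satisfying (b)–(d).*

Thus no smallness, regularity, short-time or no-vacuum assumption is needed, and the data need no preparation beyond (H1). We do not claim that the limit is unique.

The integral condition in (H2) cannot simply be dropped. Take $1/\rho^0_\varepsilon=1+\varepsilon^{1/(\gamma-1)}$ and $u^0=-\operatorname{sign}x$. The Riemann solution has two shocks whose speeds tend to $\pm\infty$, so its limit is $(\rho,u)=(1,0)$. The momentum equation would force the part of $\pi$ on $\{t=0\}$ to be $(c-|x|)\,dx$, which is not nonnegative.

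### Method and quoted results

The pressure is bounded only in $L^1_{loc}$, so the entropy fluxes may concentrate and the usual compensated compactness argument does not apply. We derive a commutation relation that includes the concentration (Section 4). We then show that the concentration term vanishes at almost every point where the limit density lies in $(0,1)$. For $\kappa>0$ we use oscillating entropies located at the edge of the support of the Young measure (Section 5). For $\kappa=0$ we use a stopping-time argument (Section 6).

For $a>0$, let $X_a$ be a random variable with density proportional to $(1-x^2)^{a-1}$ on $(-1,1)$. The proof of the Theorem quotes two results.

**(R) Reduction of Young measures** ([Di, DCL, LPT, LPS]; see also [CP]). Let $\kappa>0$ and $\tilde\gamma>1$, and let $n$ be a compactly supported probability measure on $\{(\rho,u):\rho\ge0\}$. Suppose that
$$\int(a_1b_2-a_2b_1)\,dn=\int a_1\,dn\int b_2\,dn-\int a_2\,dn\int b_1\,dn$$
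for all weak entropy pairs $(a_i,b_i)$ of the pressure $P$ with smooth generating functions. Then $n$ is a Dirac mass or is concentrated on $\{\rho=0\}$.

**(E) Endpoint asymptotics** ([Er, §2.8]). For $\psi\in C^\infty[-1,1]$ and $s\ge1$,
$$\mathbb E\big[e^{isX_a}\psi(X_a)\big]=\sum_\pm e^{\pm is}\sum_{j=0}^2s^{-a-j}(L_j^\pm\psi)(\pm1)+O\big(s^{-a-3}\|\psi\|_{C^l}\big).$$
Here $l=l(a)$, the $L_j^\pm$ are differential operators with constant coefficients, and $L_0^\pm=c_\pm$ are nonzero constants. In particular, the left side is $O(\min(1,s^{-a})\|\psi\|_{C^l})$ for all $s>0$.

Below, constants do not depend on $\varepsilon$, and we also write $\pi_\varepsilon$ for $\pi_\varepsilon(\rho_\varepsilon)$.

## 2. Pressure estimates

**Lemma 1.** *(i) $\pi_\varepsilon$ is bounded in $L^1_{loc}([0,T)\times\mathbb R)$.*

*(ii) There are $C_1,C_2$ with the following property. Let $\ell,S>0$, and let $R=\{|t-t_0|<\ell/S,\ |x-x_0|<\ell\}$ be a rectangle whose double is compactly contained in $\Omega$. If the mean of $\pi_\varepsilon$ over $R$ exceeds $C_1S$, then*
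$$\int_{|x-x_0|<2\ell}(1-\rho_\varepsilon)(t,x)\,dx\le C_2\,\ell/S\qquad\text{for }|t-t_0|<\ell/S .$$

*Proof.* We localize the test function used in [BP, PZ]. Drop the index $\varepsilon$ on the solution, and let $F=\rho u^2+p_\varepsilon$. By (H1), $0\le(1-\rho)F\le C$.

Let $J=(x_0-\ell,x_0+\ell)$. Choose a cutoff $0\le\zeta\le1$ equal to $1$ for $|x-x_0|\le2\ell$ and to $0$ for $|x-x_0|\ge3\ell$, with $\|\zeta'\|_1=2$. Set
$$V(t)=\int\zeta(1-\rho)\,dx,\qquad \Phi(t,x)=\int_{-\infty}^x\Big(\frac{V(t)}{2\ell}\mathbf 1_J-\zeta(1-\rho)\Big)dx'.$$
The function $\Phi$ vanishes for $|x-x_0|\ge3\ell$, and $|\Phi|\le V$. The mass equation gives $|V'|\le2M$ and $|\Phi_t|\le5M$, so $\Phi$ is Lipschitz. Testing the momentum equation with $\psi(t)\Phi$, where $0\le\psi\in C_c^1[0,T)$, gives
$$\frac1{2\ell}\int\psi V\int_JF\,dx\,dt\le C\ell\Big(\|\psi\|_1+\big(\|\psi'\|_1+\psi(0)\big)\max_{\operatorname{supp}\psi}V\Big). \tag{3}$$

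(i) Fix $\psi$. By (H2) and $|V'|\le2M$, we have $1\le V\le6\ell$ on $\operatorname{supp}\psi$ if $\ell$ is large and $\varepsilon$ is then small. Now apply (3).

(ii) Let $\tau=\ell/S$. Choose $\psi\le1$ equal to $1$ for $|t-t_0|\le\tau$, with support $\{|t-t_0|\le2\tau\}$ and $\|\psi'\|_1=2$. Let $V_*$ be the maximum of $V$ on this support, and put $C_2=16M+1$. If $V_*>C_2\tau$, then $V\ge V_*/2$ on the support, and (3) gives $\int_R\pi_\varepsilon\le C\ell^2$. Since $|R|=4\ell^2/S$, this contradicts the hypothesis when $C_1$ is large. ∎

Introduce
$$\sigma=\frac\rho{1-\rho},\qquad r_\varepsilon(\rho)=\frac{2\sqrt{\varepsilon\gamma}}{\gamma-1}\,\sigma^{\frac{\gamma-1}2},\qquad \theta(\rho)=\frac{2\sqrt{\kappa\tilde\gamma}}{\tilde\gamma-1}\,\rho^{\frac{\tilde\gamma-1}2},\qquad\theta_*=\theta(1),$$
$$\alpha=\frac{\tilde\gamma+1}{2(\tilde\gamma-1)}>\frac12,\qquad\beta=\frac{\gamma+1}{2(\gamma-1)}>\frac12 .$$
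By (H1), $r_\varepsilon(\rho_\varepsilon)$ is bounded. Since $\varepsilon\sigma^{\gamma-1}=\varepsilon^{1/\gamma}\pi_\varepsilon^{1-1/\gamma}$, Lemma 1(i) gives
$$r_\varepsilon(\rho_\varepsilon)^2\to0\quad\text{and}\quad(1-\rho_\varepsilon)\pi_\varepsilon\to0\quad\text{in }L^1_{loc}([0,T)\times\mathbb R). \tag{4}$$

## 3. Entropies

The pair $(\rho\eta,\rho u\eta+q)$ is an entropy pair of (1) whenever $q_u=\rho^2\eta_\rho$ and $q_\rho=p_\varepsilon'\eta_u$. For $k\in\mathbb R$, let $(f,G)$ solve
$$\rho^2f'=-k^2G,\qquad G'=p_\varepsilon'f,\qquad f(0)=1,\quad G(0)=0. \tag{5}$$
The corresponding Volterra equation is solved by iteration, because $p_\varepsilon/\rho^2$ is integrable at $0$. For $g\in C_c^\infty(\mathbb R)$, written as $g(\xi)=\int\hat g(k)e^{ik\xi}dk$, put
$$\eta_\varepsilon^g=\int\hat g\,f\,e^{iku}\,dk,\qquad q_\varepsilon^g=\int\hat g\,ikG\,e^{iku}\,dk.$$

**Lemma 2.** *We have $|\eta^g_\varepsilon|\le C_g$ and $|q^g_\varepsilon|\le C_gp_\varepsilon$. Along the solutions, $\partial_t(\rho\eta^g_\varepsilon)+\partial_x(\rho u\eta_\varepsilon^g+q_\varepsilon^g)$ is bounded in $\mathcal M_{loc}(\Omega)$.*

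*Proof.* The function $c^2=\rho^2p_\varepsilon'=\varepsilon\gamma\sigma^{\gamma+1}+\kappa\tilde\gamma\rho^{\tilde\gamma+1}$ is increasing. Hence $Z=f^2+k^2G^2/c^2$ satisfies $Z'=k^2G^2(c^{-2})'\le0$. Also $Z(0+)=1$. It follows that $|f|\le1$, $|kG|\le c$ and $|G|\le p_\varepsilon$.

In the variables $(v,u)$, with $v=1/\rho$, the function $\eta=fe^{iku}$ therefore satisfies
$$|\eta_{uu}|\le k^2,\qquad|\eta_{uv}|\le k^2c,\qquad|\eta_{vv}|\le k^2c^2.$$
The specific energy $\mathcal E=u^2/2+\int_0^\rho p_\varepsilon s^{-2}ds$ has Hessian $\operatorname{diag}(c^2,1)$. So for real $g$ there is $C_g$, independent of $\varepsilon$, such that $C_g\mathcal E\pm\eta_\varepsilon^g$ is convex in $(v,u)$. Equivalently, $\rho(C_g\mathcal E\pm\eta^g_\varepsilon)$ is convex in $(\rho,m)$.

The production of $\rho\eta_\varepsilon^g$ is thus dominated by $C_g$ times the energy dissipation. The energy dissipation is locally bounded, since the energy is bounded by (H1) and its flux is bounded in $L^1_{loc}$ by Lemma 1. ∎

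Define continuous functions of $(\rho,r,u)$ as follows, where the two random variables in each expectation are independent:
$$\eta^g=\mathbb E\,g(u+\theta X_\alpha+rX_\beta),$$
$$q^g=P\,\mathbb E\,g'(u+\theta X_{\alpha+1}+rX_\beta),\qquad Q^g=\mathbb E\,g'(u+\theta X_\alpha+rX_{\beta+1}).$$

**Lemma 3.** *Uniformly on the states allowed by (H1), with $r=r_\varepsilon(\rho)$,*
$$\eta_\varepsilon^g=\eta^g+o(1),\qquad q_\varepsilon^g=q^g+\pi_\varepsilon Q^g+o(1)(1+\pi_\varepsilon).$$

*Proof.* The normalized Bessel functions $j_a(s)=\mathbb Ee^{isX_a}$ satisfy
$$j_a'=-\frac{s\,j_{a+1}}{2a+1},\qquad (s^{2a+1}j_{a+1})'=(2a+1)s^{2a}j_a .$$
Hence
$$(f_0,G_0)=\big(j_\alpha(k\theta),\,Pj_{\alpha+1}(k\theta)\big),\qquad(f_1,G_1)=\big(j_\beta(kr_\varepsilon),\,\pi_\varepsilon j_{\beta+1}(kr_\varepsilon)\big)$$
solve (5) with $p_\varepsilon$ replaced by $P$ and by $\pi_\varepsilon$, respectively. The differences $D=f-f_0f_1$ and $H=G-G_0f_1-f_0G_1$ vanish at $0$ and satisfy
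$$\rho^2D'=-k^2H,\qquad H'=p_\varepsilon'D+2k^2G_0G_1/\rho^2 .$$

Let $D^*(\rho)=\max_{[0,\rho]}|D|$ and $e_\varepsilon(\rho)=\int_0^\rho\pi_\varepsilon s^{-2}ds=\varepsilon\sigma^{\gamma-1}/(\gamma-1)$. On the allowed states $e_\varepsilon\le C$. We obtain $|H|\le p_\varepsilon D^*+2k^2Pe_\varepsilon$ and
$$D^*(\rho)\le k^2\int_0^\rho\frac{p_\varepsilon}{s^2}D^*\,ds+2k^4\int_0^1\frac{P}{s^2}\min(e_\varepsilon,C)\,ds .$$
The last integral tends to $0$ by dominated convergence. Gronwall's lemma gives $D^*=o(1)$. Since $e_\varepsilon\le C\varepsilon^{1/\gamma}(1+\pi_\varepsilon)$, we also get $H=o(1)(1+\pi_\varepsilon)$.

These limits hold for each $k$. Because $|D|\le2$ and $|H|\le2p_\varepsilon$ for all $k$, we may integrate them in $k$. ∎

## 4. The commutation relation with concentration

Pass to a subsequence such that $\pi_\varepsilon\rightharpoonup\pi$ and $(\rho_\varepsilon,m_\varepsilon)\rightharpoonup(\bar\rho,\bar m)$. For fixed $h$, the mass equation makes $(\rho_\varepsilon)_h$ uniformly Lipschitz. Hence $(\rho_\varepsilon)_h\to\bar\rho_h$ locally uniformly on $[0,T)\times\mathbb R$.

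For a measure $b$, let $b^{ac}$ be the density of its absolutely continuous part and $b^s$ its singular part.

**Lemma 4.** *For $i=1,2$, suppose that $|a_i^\varepsilon|\le C$, that $|b_i^\varepsilon|\le C(1+\pi_\varepsilon)$, and that $\mu_i^\varepsilon=\partial_ta_i^\varepsilon+\partial_xb_i^\varepsilon$ is bounded in $\mathcal M_{loc}(\Omega)$. Suppose that $a_i^\varepsilon\rightharpoonup a_i$, $b_i^\varepsilon\rightharpoonup b_i$ and $a_1^\varepsilon b_2^\varepsilon-a_2^\varepsilon b_1^\varepsilon\rightharpoonup\Delta$. Then*
$$\Delta^{ac}=a_1b_2^{ac}-a_2b_1^{ac}\quad\text{a.e.}$$

*Proof.* We use a local form of the interaction identity of Tartar and Varadhan (see [GP]). Let $K_h$ be the compactly supported primitive of $\delta_0-\chi_h$, so that $\|K_h\|_1\le h$. The function $U=K_h*_xa_1^\varepsilon$ satisfies
$$|U|\le Ch,\qquad U_x=a_1^\varepsilon-(a_1^\varepsilon)_h,\qquad U_t=K_h*_x\mu_1^\varepsilon-b_1^\varepsilon+(b_1^\varepsilon)_h .$$
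Testing $\mu_2^\varepsilon$ with $\varphi U$, where $\varphi\in C_c^\infty(\Omega)$, gives for $h\le1$
$$\Big|\iint\varphi\Big[b_2^\varepsilon\big(a_1^\varepsilon-(a_1^\varepsilon)_h\big)-a_2^\varepsilon\big(b_1^\varepsilon-(b_1^\varepsilon)_h\big)\Big]\Big|\le C_\varphi h. \tag{6}$$
To justify this, first mollify both pairs in $(t,x)$. The left side passes to the limit because, for fixed $\varepsilon$, all four functions are bounded. Since $\chi$ is even, we also have
$$\iint\varphi\, a_2^\varepsilon(b_1^\varepsilon)_h=\iint\varphi\,(a_2^\varepsilon)_hb_1^\varepsilon+O(h).$$

*Claim.* Fix $h$. If $|c^\varepsilon|\le C(1+\pi_\varepsilon)$ and $c^\varepsilon\rightharpoonup c$, then every weak limit $L$ of $(a_i^\varepsilon)_hc^\varepsilon$ satisfies $L^{ac}=(a_i)_hc^{ac}$ and $|L^s|\le C\pi^s$.

The second assertion follows from $|L|\le C(1+\pi)$. For the first, work in a rectangle compactly contained in $\Omega$. Let $N_\varepsilon$ be the time marginal of $|\mu_i^\varepsilon|+|b_i^\varepsilon|$ on this rectangle enlarged by $h$ in $x$. On a subrectangle $I\times J$, the essential oscillation of $(a_i^\varepsilon)_h$ is at most $C_h(N_\varepsilon(I)+|J|)$. Along a subsequence, $N_\varepsilon\rightharpoonup N_0$.

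Let $\delta>0$. Each point whose time coordinate is not an atom of $N_0$ has a neighborhood on which, for small $\varepsilon$, both $(a_i^\varepsilon)_h$ and $(a_i)_h$ lie within $\delta$ of one fixed constant. In that neighborhood,
$$|L^{ac}-(a_i)_hc^{ac}|\le C\delta(1+\pi^{ac})\quad\text{a.e.}$$
There are only countably many atoms and $\delta$ is arbitrary, so the Claim follows.

Now let $\varepsilon\to0$ in (6), and then $h\to0$ using dominated convergence. We get
$$\Big|\int\varphi\,d\Delta-\iint\varphi\,(a_1b_2^{ac}-a_2b_1^{ac})\Big|\le C\int|\varphi|\,d\pi^s .$$
Thus the difference of the two measures is singular. ∎

Pass to a further subsequence so that $(\rho_\varepsilon,r_\varepsilon,u_\varepsilon)$ generates a Young measure $n_{t,x}$ and
$$\pi_\varepsilon\,\delta_{(\rho_\varepsilon,r_\varepsilon,u_\varepsilon)}\,dx\,dt\rightharpoonup\Lambda=\pi\otimes\Lambda_{t,x}.$$
By (4), $n_{t,x}$ lives on $\{r=0\}$ and $\Lambda_{t,x}$ lives on $\{\rho=1\}$. At a point where $\bar\rho>0$, define
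$$\nu=\frac{\rho\,n_{t,x}}{\bar\rho},\qquad\lambda=\frac{\pi^{ac}(t,x)\,\Lambda_{t,x}}{\bar\rho},\qquad\bar u=\frac{\bar m}{\bar\rho}.$$
Then $\nu$ is a probability measure in $(\rho,u)$ carried by $\{\rho>0\}$, and $\lambda$ is a finite nonnegative measure in $(r,u)$. Write $\langle\cdot\rangle$ for the $\nu$-average, and note that $\langle1/\rho\rangle\le1/\bar\rho$. Set
$$A(g)=\langle\eta^g\rangle,\qquad B(g)=\langle q^g\rangle+\int Q^g\,d\lambda,$$
$$\omega_\nu(g,h)=\langle\eta^gq^h-\eta^hq^g\rangle,\qquad\omega_\lambda(g,h)=\int(\eta^gQ^h-\eta^hQ^g)\,d\lambda,\qquad\omega=\omega_\nu+\omega_\lambda .$$

**Lemma 5.** *At a.e. point where $\bar\rho>0$, for all smooth complex-valued $g,h$,*
$$\omega(g,h)=A(g)B(h)-A(h)B(g), \tag{7}$$
$$(1-\bar\rho)B(g)=\bar\rho\,\big\langle(u-\bar u)\eta^g+(\rho^{-1}-1)q^g\big\rangle. \tag{8}$$

*Proof.* By Lemma 3, the entropy $\rho\eta^g_\varepsilon$ converges weakly to $\bar\rho A(g)$. The limit of its flux has absolutely continuous density
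$$b^g=\bar\rho\,\big\langle u\eta^g+(\rho^{-1}-1)q^g\big\rangle+\bar\rho B(g).$$
By Lemma 2 we may apply Lemma 4 to $(\rho,m)$ and this entropy pair. Their determinant is $\rho q_\varepsilon^g$, so $b^g=B(g)+\bar mA(g)$. Comparing the two expressions for $b^g$ gives (8).

The determinant of the pairs generated by $g$ and $h$ is $\rho(\eta^g_\varepsilon q^h_\varepsilon-\eta^h_\varepsilon q^g_\varepsilon)$. Lemma 4 gives $\omega(g,h)=A(g)b^h-A(h)b^g$, which is (7).

All terms depend continuously on $g,h$ in $C^1$ of a fixed compact interval. Using a countable dense set, the exceptional null set can be chosen independent of $g$ and $h$. ∎

We need explicit forms of $\omega_\nu$ and $\omega_\lambda$. They follow from the integration by parts formula $\mathbb E\,\psi'(X_{a+1})=(2a+1)\mathbb E[X_a\psi(X_a)]$.

For a state of $\nu$, let $\xi,\xi'$ be independent copies of $u+\theta X_\alpha$, and put $\vartheta=(\tilde\gamma-1)/2$. Then
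$$\eta^g=\mathbb Eg(\xi),\qquad q^g=\vartheta\rho\,\mathbb E[(\xi-u)g(\xi)],\qquad \omega_\nu(g,h)=\vartheta\big\langle\rho\,\mathbb E[(\xi'-\xi)g(\xi)h(\xi')]\big\rangle. \tag{9}$$
For $\kappa>0$, the pairs $(\rho\eta^g,\rho u\eta^g+q^g)$ are the classical weak entropy pairs of $P$.

For a state of $\lambda$, let $y=u+rX$ and $y'=u+rX'$, where $X,X'$ are independent copies of $X_\beta$. Put $g_*=\mathbb E\,g(\cdot+\theta_*X_\alpha)$. Then $\omega_\lambda(g,h)=\int[g_*,h_*]\,d\lambda$, where
$$\begin{aligned}[F,G]&=\mathbb EF(y)\,\mathbb EG'(u+rX_{\beta+1})-\mathbb EG(y)\,\mathbb EF'(u+rX_{\beta+1})\\&=\frac{2\beta+1}{r^2}\,\mathbb E\big[(y'-y)F(y)G(y')\big].\end{aligned} \tag{10}$$
At $r=0$, the second expression is understood by continuity.

Finally, let $e_s(\xi)=e^{s\xi}$ with $s$ real. Then $(e_s)_*=c_se_s$ and $(\xi e_s)_*=c_s\,\xi e_s+c_s'e_s$ for constants $c_s>0$ and $c_s'$. Moreover,
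$$[e_s,\xi e_s]=\frac{2\beta+1}2\,\mathbb E\big[(X-X')^2e^{s(y+y')}\big],\qquad\text{so}\qquad\omega_\lambda(e_s,\xi e_s)\ge0. \tag{11}$$

## 5. No concentration when $\kappa>0$

**Proposition 6.** *If $\kappa>0$, $0<\bar\rho<1$, and (7) and (8) hold, then $\lambda=0$.*

*Proof.* Let $[z,w]$ be the smallest interval that contains $[u-\theta,u+\theta]$ for $\nu$-a.e. state. By (8) and (9),
$$|A(g)|+|B(g)|\le C\max_{[z,w]}|g|. \tag{12}$$
Note that $\rho=(\theta/\theta_*)^{2\alpha-1}$.

**Step 1: the support of $\lambda$.** Take $g=0$ on $(-\infty,w]$ and $g'>0$ on $(w,\infty)$. Then $B(g)=\langle q^g\rangle=0$ and $Q^g\ge0$, so $Q^g=0$ $\lambda$-a.e. The same argument applies at $z$. Therefore
$$z+\theta_*\le u-r\le u+r\le w-\theta_*\qquad\lambda\text{-a.e.} \tag{13}$$

Steps 2–5 prove that $w-z\le2\theta_*$. Suppose not, and fix $0<\delta<\theta_*$ with $4\delta<w-z-2\theta_*$.

**Step 2: two test functions at the left edge.** By (9), (11) and the definition of $z$, for $s>0$,
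$$\omega(e_{-s},\xi e_{-s})\ge\frac\vartheta2\big\langle\rho\,\mathbb E[(\xi-\xi')^2e^{-s(\xi+\xi')}]\big\rangle\ge c\,e^{-s(2z+\delta/4)},\qquad c>0 .$$
Let $\zeta$ be a smooth cutoff equal to $1$ on $(-\infty,z+\delta/2]$ and to $0$ on $[z+\delta,\infty)$. Put $h_1=\zeta e_{-s}$ and $h_2=\zeta\xi e_{-s}$. By (7) and (12),
$$|\omega(h_1,h_2)-\omega(e_{-s},\xi e_{-s})|\le Ce^{-s(2z+\delta/2)}.$$
Fix $s$ so large that $\omega(h_1,h_2)\ne0$. Equations (7) for $(g,h_1)$ and $(g,h_2)$ then form an invertible linear system for $A(g)$ and $B(g)$. Hence, for all $g$,
$$|A(g)|+|B(g)|\le C\big(|\omega(g,h_1)|+|\omega(g,h_2)|\big). \tag{14}$$

**Step 3: oscillating test functions at the right edge.** Let $\phi\ge0$ be smooth and positive exactly on $(w-\delta,w+\delta)$. For $k\ge1$, put
$$g_k(\xi)=k^\alpha e^{ik\xi}\big(\phi+k^{-1}\phi_1+k^{-2}\phi_2\big)(\xi),$$
where $\phi_1,\phi_2$ are smooth functions supported in $\operatorname{supp}\phi$, to be chosen.

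Apply (E) to $(g_k)_*(y)$ for $y\le w-\theta_*$. The left endpoint does not contribute, because $y-\theta_*<w-\delta$. Thus
$$(g_k)_*(y)=e^{ik(y+\theta_*)}\big(c_0+k^{-1}L_1+k^{-2}L_2\big)\big(\phi+k^{-1}\phi_1+k^{-2}\phi_2\big)(y+\theta_*)+O(k^{-3}),$$
where $c_0\ne0$ and $L_1,L_2$ are differential operators with constant coefficients. Choose $c_0\phi_1=-L_1\phi$ and $c_0\phi_2=-L_1\phi_1-L_2\phi$. Then, on $(-\infty,w-\theta_*]$,
$$(g_k)_*=F_k+R_k,\qquad F_k(y)=c_0e^{ik(y+\theta_*)}\phi(y+\theta_*),\qquad|R_k|+k^{-1}|R_k'|\le Ck^{-3}. \tag{15}$$
The bound on $R_k'$ follows by applying the same expansion with $\phi'$ in place of $\phi$.

**Step 4: an upper bound for $\omega_\nu$.** No interval of length $2\theta_*$ meets the supports of both $g_k$ and $h_j$. Hence $\omega_\nu(g_k,h_j)=0$.

The supports of $(g_k)_*$ and $(h_j)_*$ are more than $2\delta$ apart. So only states with $r>\delta$ contribute to $\omega_\lambda(g_k,h_j)$. For these states, (E) gives $|\mathbb EF_k(y)|+|\mathbb E\,yF_k(y)|\le Ck^{-\beta}$. By (10) and (13)–(15),
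$$|A(g_k)|+|B(g_k)|\le C(k^{-\beta}+k^{-3}).$$
Since $\beta>1/2$, (7) implies
$$\int_1^\infty|\omega(\overline{g_k},g_k)|\,dk<\infty, \tag{16}$$
where $\overline{g_k}$ is the complex conjugate of $g_k$.

Next, symmetrizing (10) gives, for every state $(r,u)$ and every $N>0$,
$$\int_0^N\frac1i[\overline{F_k},F_k]\,dk=|c_0|^2\,\frac{2\beta+1}{r^2}\,\mathbb E\Big[\big(1-\cos N(y'-y)\big)\phi(y+\theta_*)\phi(y'+\theta_*)\Big]\ge0 .$$
By (13), (15) and the first line of (10), replacing $F_k$ by $(g_k)_*$ changes the bracket by $O(k^{-2})$, uniformly on $\operatorname{supp}\lambda$. The integral over $0\le k\le1$ is also uniformly bounded. So $\int_1^Ni^{-1}\omega_\lambda(\overline{g_k},g_k)\,dk\ge-C$. Together with (16), this gives
$$\int_1^N\frac1i\,\omega_\nu(\overline{g_k},g_k)\,dk\le C\qquad\text{for all }N\ge1. \tag{17}$$

**Step 5: the bound (17) is impossible.** Let $Y(k)=\vartheta\langle\rho|\eta^{g_k}|^2\rangle$. By (E),
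$$\rho|\eta^{g_k}|^2\le C\theta^{2\alpha-1}k^{2\alpha}\min\big(1,(k\theta)^{-2\alpha}\big)\le Ck .$$
The same bound holds for $\tilde g_k=k^\alpha e^{ik\xi}(\phi_1+2\phi_2/k)$. We have
$$i\xi g_k=\partial_kg_k-\frac\alpha kg_k+k^{-2}\tilde g_k .$$
So (9) and the Cauchy–Schwarz inequality give
$$\frac1i\,\omega_\nu(\overline{g_k},g_k)=2\vartheta\Big\langle\rho\operatorname{Im}\big(\overline{\eta^{g_k}}\,\eta^{\xi g_k}\big)\Big\rangle=-Y'+\frac{2\alpha}kY+O\big(k^{-3/2}Y^{1/2}\big).$$

Fix $a\in(1,2\alpha)$. The error term is at most $(2\alpha-a)Y/k+Ck^{-2}$ in absolute value. With $I(N)=\int_1^NY\,dk/k$, (17) becomes
$$aI(N)\le NI'(N)+C .$$
Thus $N^{-a}(I(N)-C/a)$ is nondecreasing. It tends to $0$, since $I(N)=O(N)$ and $a>1$. Therefore $I(N)\le C/a$ for all $N$.

On the other hand, for each fixed state with $\theta>0$, (E) gives
$$\eta^{g_k}=\theta^{-\alpha}\sum_\pm c_\pm e^{ik(u\pm\theta)}\phi(u\pm\theta)+O(1/k).$$
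The integral $\int_1^\infty e^{2ik\theta}\,dk/k$ converges. Hence $\int_1^\infty|\eta^{g_k}|^2\,dk/k=\infty$ whenever $\phi(u+\theta)>0$. These states have positive $\nu$-measure, by the definition of $w$. So $I(N)\to\infty$, a contradiction.

**Step 6: conclusion.** We now know that $w-z\le2\theta_*$. By (13), $\lambda=\lambda_0\,\delta_{(0,u_0)}$ for some $\lambda_0\ge0$ and $u_0$.

Take $g=e^{ik\xi}$ and let $\alpha'=\min(\alpha,2\alpha-1)$. For states of $\nu$,
$$|\eta^g|+|q^g|/\rho\le C\min\big(1,(k\theta)^{-\alpha}\big)\le C(k\theta)^{-\alpha'}\le Ck^{-\alpha'}/\rho .$$
Since $\langle1/\rho\rangle<\infty$, (8) gives
$$\lambda_0\,k\,|j_\alpha(k\theta_*)|=|B(g)-\langle q^g\rangle|\le Ck^{-\alpha'} .$$
By (E), $\limsup_{k\to\infty}k^\alpha|j_\alpha(k\theta_*)|>0$. As $\alpha'>\alpha-1$, we conclude that $\lambda_0=0$. ∎

## 6. No concentration when $\kappa=0$

**Proposition 7.** *If $\kappa=0$, then $\lambda=0$ at a.e. point where $0<\bar\rho<1$.*

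*Proof.* Here $\theta=0$, $q^g=0$ and $g_*=g$.

**Step 1: $\int r^{-2}\,d\lambda<\infty$.** Let $g=e^{ik\xi}$, $a(k)=\langle e^{iku}\rangle$ and $\tau=(1-\bar\rho)/\bar\rho>0$. Then $A(g)=a$, and (8) reads $\tau B(g)=-ia'-\bar ua$. Applying (7) to $e^{-ik\xi}$ and $e^{ik\xi}$ gives
$$2\tau\int k\,j_\beta(kr)\,j_{\beta+1}(kr)\,d\lambda=-\frac d{dk}|a(k)|^2 .$$
Integrating over $(0,N)$, we obtain
$$\tau(2\beta+1)\int\frac{1-j_\beta(Nr)^2}{r^2}\,d\lambda=1-|a(N)|^2\le1 .$$
At $r=0$ the integrand equals $N^2/(2\beta+1)$. Fatou's lemma now gives
$$\lambda(\{r=0\})=0,\qquad\int r^{-2}\,d\lambda<\infty. \tag{18}$$

**Step 2: large values of $r$ are controlled by small ones.** For $s>0$, define the continuous function
$$W_s(r)=\min\big\{s^{-2},\ r^{-2}(s/r)^{2/(\gamma-1)}\big\}.$$
We claim that, with constants independent of $s$,
$$\lambda\big(\{r>C_3s^{1/\gamma}\}\big)\le C\int W_s\,d\lambda\qquad\text{a.e. on }\{0<\bar\rho<1\}. \tag{19}$$

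Let $\sigma_s$ be the value of $\sigma$ at which $r_\varepsilon=s$, and put $S=2C_2\sigma_s$. Then $S\to\infty$ as $\varepsilon\to0$. Since $\pi_\varepsilon$ is a fixed multiple of $\sigma r_\varepsilon^2$,
$$S=C\,\pi_\varepsilon\,r_\varepsilon^{-2}(s/r_\varepsilon)^{2/(\gamma-1)}\qquad\text{for }\rho>0 .$$
Consequently, for a suitable $C_3$,
$$\{\pi_\varepsilon>C_1S\}=\{r_\varepsilon>C_3s^{1/\gamma}\},\qquad S\,\mathbf 1_{\{r_\varepsilon\ge s\}}\le C\pi_\varepsilon W_s(r_\varepsilon). \tag{20}$$

Fix $0\le\varphi\in C_c(\Omega)$ and a small $h>0$. Let $\varphi^h(t,x)$ be the maximum of $\varphi$ within distance $3h$ of $(t,x)$. The open set $O_h=\{\bar\rho_h<1\}\cap\Omega$ contains a.e. point of $\{\bar\rho<1\}$. Take $\varphi_1\in C_c(O_h)$ with $0\le\varphi_1\le\varphi$.

Tile the plane by rectangles with half-sides $h/S$ in time and $h$ in space, and keep those that meet $\operatorname{supp}\varphi_1$. For small $\varepsilon$, the mean of $\pi_\varepsilon$ over each of them is at most $C_1S$. Otherwise Lemma 1(ii) would give $1-(\rho_\varepsilon)_h\le C/S$ at a point of $\operatorname{supp}\varphi_1$, contradicting the uniform convergence of $(\rho_\varepsilon)_h$.

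In these rectangles, perform the dyadic Calderón–Zygmund decomposition of $\pi_\varepsilon$ at height $C_1S$. It yields disjoint rectangles $R_j$ with the same aspect ratio, on which the mean of $\pi_\varepsilon$ lies in $(C_1S,4C_1S]$. They cover $\{\pi_\varepsilon>C_1S\}\cap\operatorname{supp}\varphi_1$ up to a null set.

By Lemma 1(ii) and Chebyshev's inequality, $1-\rho_\varepsilon\le C_2/S=1/(2\sigma_s)$ on at least half of each $R_j$. For small $\varepsilon$, we have $\sigma\ge\sigma_s$ there, that is, $r_\varepsilon\ge s$. Hence
$$\iint\varphi_1\pi_\varepsilon\mathbf 1_{\{\pi_\varepsilon>C_1S\}}\le4C_1S\sum_j|R_j|\sup_{R_j}\varphi\le8C_1\iint\varphi^h\,S\,\mathbf 1_{\{r_\varepsilon\ge s\}} .$$
Insert (20) and let $\varepsilon\to0$. The indicator function on the left is lower semicontinuous in $r$, so
$$\int\varphi_1\mathbf 1_{\{r>C_3s^{1/\gamma}\}}\,d\Lambda\le C\int\varphi^hW_s(r)\,d\Lambda .$$
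Let $\varphi_1\uparrow\varphi\mathbf 1_{O_h}$. On the left, keep only the absolutely continuous part over $\{0<\bar\rho<1\}$. Then let $h\to0$ to get
$$\iint_{\{0<\bar\rho<1\}}\varphi\,\bar\rho\,\lambda\big(\{r>C_3s^{1/\gamma}\}\big)\,dx\,dt\le C\int\varphi\,W_s(r)\,d\Lambda .$$
This is an inequality between measures on $\Omega$. Its absolutely continuous part is (19).

**Step 3: conclusion.** Let $s\to0$ along a sequence. We have $W_s\le r^{-2}$, and $W_s(r)\to0$ for each $r>0$. By (18), the right side of (19) tends to $0$. So $\lambda(\{r>0\})=0$, and (18) gives $\lambda=0$. ∎

## 7. Proofs of the Theorem and the Corollary

The limit functions in the Theorem are $\bar\rho$ and $\bar u$, with $\bar u=0$ where $\bar\rho=0$.

**Proof of (a) and (b).** Where $\bar\rho=0$, the measure $n_{t,x}$ is concentrated on vacuum. Where $\bar\rho=1$, it is concentrated on $\{\rho=1\}$, and (8) with $g(\xi)=\xi$ gives $\langle(u-\bar u)^2\rangle=0$.

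At a.e. remaining point, $\lambda=0$ by Propositions 6 and 7. There are two cases.

- If $\kappa=0$, then $B=0$, and (8) again gives $\langle(u-\bar u)^2\rangle=0$.
- If $\kappa>0$, then Lemmas 2–4, applied to two entropy pairs, give exactly the hypothesis of (R) for $n_{t,x}$. So $n_{t,x}$ is a Dirac mass.

This proves (a). In particular, $\rho_\varepsilon u_\varepsilon^j\rightharpoonup\bar\rho\bar u^j$ for $j=1,2,3$, and $P(\rho_\varepsilon)\to P(\bar\rho)$ in $L^1_{loc}$. Passing to the limit in (1) gives (b).

**Proof of (c).** Apply (6) to the pairs $(1-\rho_\varepsilon,-m_\varepsilon)$ and $(m_\varepsilon,\rho_\varepsilon u_\varepsilon^2+p_\varepsilon)$. Both are exactly conserved. So the constant in (6) depends only on $\|\varphi_t\|_1$, $\|\varphi_x\|_\infty$ and the bound of Lemma 1(i). By cutting off near $t=0$, the estimate extends to $\varphi\in C_c^\infty([0,T)\times\mathbb R)$. It reads
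$$\iint\varphi\Big[\rho_\varepsilon u_\varepsilon^2+(1-\rho_\varepsilon)p_\varepsilon-\big(1-(\rho_\varepsilon)_h\big)(\rho_\varepsilon u_\varepsilon^2+p_\varepsilon)-m_\varepsilon(m_\varepsilon)_h\Big]=O(h).$$
The Claim in Lemma 4 gives $m_\varepsilon(m_\varepsilon)_h\rightharpoonup\bar m\,\bar m_h$, because this sequence is bounded. Using also (a), (4) and the uniform convergence of $(\rho_\varepsilon)_h$, we obtain
$$\int\varphi(1-\bar\rho_h)\,d\pi=\iint\varphi\Big[\bar\rho_h\bar\rho\bar u^2-\bar m\,\bar m_h+(\bar\rho_h-\bar\rho)P(\bar\rho)\Big]+O(h).$$
The right side tends to $0$ as $h\to0$, which proves (c).

**Proof of (d).** By (4), the singular part of the internal energy tends to $0$ in $L^1_{loc}$. Also $u_\varepsilon\pi_\varepsilon\rightharpoonup\hat u\pi$, where $\hat u=\int u\,d\Lambda_{t,x}$. So the energy inequality passes to the limit.

By (c), $\pi^{ac}=0$ a.e. on $\{\bar\rho<1\}$. It remains to identify $\hat u$ at a.e. point where $\bar\rho=1$ and $\lambda\ne0$. There $\nu=\delta_{(1,\bar u)}$, and the terms containing $q^g,q^h$ cancel in (7). With $F=e_s$ and $G=\xi e_s$, what remains after division by $c_s^2$ is
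$$\int[F,G]\,d\lambda=F(\bar u)\int\mathbb EG'(u+rX_{\beta+1})\,d\lambda-G(\bar u)\int\mathbb EF'(u+rX_{\beta+1})\,d\lambda .$$
Let $w_1$ be the maximum of $u+r$ on $\operatorname{supp}\lambda$, and let $s\ge1$. The right side is at most $Cs\,e^{s(\bar u+w_1)}$. By (11), the left side is at least $c(\delta)e^{2s(w_1-\delta)}$ for every $\delta>0$, with $c(\delta)>0$. Letting $s\to\infty$ gives $w_1\le\bar u$.

In the same way, letting $s\to-\infty$ gives $u-r\ge\bar u$ on $\operatorname{supp}\lambda$. So $\lambda$ is concentrated at $(r,u)=(0,\bar u)$, and $\hat u=\bar u$. ∎

**Proof of the Corollary.** We use the existence theorem of Chen and LeFloch [CL]. It applies to a pressure $p\in C^4(0,\infty)$ with $p'>0$ and $(\rho^2p')'>0$ that near vacuum has the form
$$p=\sum_{j=1}^N\kappa_j\rho^{\gamma_j}+\rho^{\gamma_{N+1}}b(\rho),\qquad 1<\gamma_1<\dots<\gamma_N\le\frac{3\gamma_1-1}2<\gamma_{N+1},$$
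where $\gamma_1<3$, $\kappa_1>0$, and $b$ and $\rho^3b'''$ are bounded near $0$. For bounded $\rho^0\ge0$ and $u^0$, it gives a global entropy solution. The solution stays in each invariant region $\{|u|+\Theta(\rho)\le M_0\}$ that contains the data, where $\Theta(\rho)=\int_0^\rho\sqrt{p'(s)}\,ds/s$.

Choose any $\gamma>1$ with $\min(\gamma,\tilde\gamma)<3$, for example $\gamma=2$. Then $p_\varepsilon$ has the required form near vacuum. Take the data
$$\rho_\varepsilon^0=\min\big(\rho^0,\,1-\varepsilon^{1/(\gamma-1)}\big),\qquad u_\varepsilon^0=u^0 .$$
Since $r_\varepsilon\le\Theta\le r_\varepsilon+\theta$, these data lie in an invariant region with $M_0$ independent of $\varepsilon$, and (H1) holds throughout that region.

Above the largest density in the region, modify $p_\varepsilon$ so that it is defined on $(0,\infty)$ and still satisfies $(\rho^2p')'>0$. The convexity computation in Lemma 2 remains valid for the modified pressure. Hence [CL] provides solutions of (1) that satisfy (H1), (H2) and all the entropy inequalities used above. The Theorem with $T=\infty$ completes the proof. ∎
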